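# Exact Escape Laws for Macroscopic Quantum Tunneling of Bright Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the tunneling dynamics of a bright soliton of $N$ bosons held between a wall and a barrier of width $w$ in a 1D optical lattice, starting from the full Bose-Hubbard Hamiltonian. For every attractive interaction $U$, however weak, the soliton leaves a wide trap in one piece, with an exponential decay law. The block entropy is the binary entropy of the trapped fraction and peaks at $\ln 2$ times the escape time, although simulations had suggested that these two times scale differently. At strong attraction the same law holds in any trap of $L\ge N$ sites, and we obtain the escape time with its prefactor. It grows as the power $|U|^{(2w+1)(N-1)+4\lfloor (N-2)^2/4\rfloor}$, rather than exponentially. For $N\ge L+2$ the escape time is infinite once $|U|$ exceeds a constant times $N^{-1/2}$.

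---

The decay of a quasibound state is among the oldest problems of quantum mechanics [1], and ultracold atoms now realize its interacting version, both in condensates [2] and in few-atom systems [3]. Attracting bosons form a bright soliton, whose escape is a case of macroscopic quantum tunneling (MQT) in which entanglement can be followed in time. Glick and Carr simulated this process with matrix product states [4]. They reported that the escape time $t_{\rm esc}$ grows exponentially with the attraction, while the time $t_s$ of maximal entanglement between trapped and escaped atoms grows linearly. Alcala, Glick, and Carr later fitted $\ln t_{\rm esc}$ and $t_s$ by cubic polynomials over a larger range of interactions, and saw the entropy peak when about half the atoms had left [5]. To our knowledge, no escape law has been derived for general particle number.

In this Letter, we prove such laws in two limits: a wide trap at arbitrary attraction, and an arbitrary trap at strong attraction. In both, the decay obeys $t_s/t_{\rm esc}\to\ln2$. At strong attraction the escape time is a power of $|U|$ if the trap has at least as many sites as there are atoms. It is infinite if the atoms outnumber the sites by two or more, even though the barrier is finite and the energy is lower outside.

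Many-boson escape has also been simulated in the continuum [6], where attraction turns sequential emission into the emission of bound clusters [7]. Tunneling and escape of a lattice pair have been treated with effective models [8,9]. Weiss and Castin showed that a slow continuum soliton scatters from a barrier as a whole, and derived an exact nonlocal equation for its center of mass [10]. Our reduction to a one-body problem is in the same spirit.

Two features of strongly bound lattice solitons are also known. Their hopping amplitude appears at order $N$ in perturbation theory [11], and an edge shifts their energy at lower order, which localizes three or more bosons there [12]. Spin chains show a hierarchy of such edge-locked states [13]. We show how this competition of orders fixes both the escape exponent and the threshold for permanent trapping.

We place $N\ge2$ bosons on the sites $i=1,2,\dots$, with a hard wall at $i=0$, and set the hopping and $\hbar$ to one. Up to a constant, the Bose-Hubbard Hamiltonian with $U<0$ is

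$$
H=-T+I+V,\quad T=\sum_i(b_{i+1}^\dagger b_i+{\rm h.c.}),\quad I=|U|\sum_{i<j}n_in_j,\quad V=\sum_iV_in_i. \tag{1}
$$

The trap consists of the first $L$ sites. The barrier is $V_i=h>0$ for $L<i\le l\equiv L+w$, with $V_i=0$ elsewhere. The initial state $\Phi$ is the ground state of the step potential, $V_i=h$ for all $i>L$. This is the protocol of Ref. [4] with the far end of the box and of the initial barrier removed to infinity.

Let $N_l=\sum_{i\le l}n_i$. We follow the trapped fraction $p=\langle N_l\rangle/N$, the fluctuations $f_l={\rm Var}(N_l)/\langle N_l\rangle$, and the von Neumann entropy $S_l$ of the first $l$ sites. The escape time is the first time at which $p=1/e$. We say that the *escape law* holds with rate $\Gamma$ in a given limit if

$$
p=e^{-\Gamma t}+o(1),\quad S_l=-p\ln p-(1-p)\ln(1-p)+o(1),\quad f_l=N(1-p)+o(1), \tag{2}
$$

uniformly on $0\le\Gamma t\le\tau$ for every fixed $\tau\ge1$. If $t_s$ maximizes $S_l$ on such a window, Eq. (2) gives $t_{\rm esc}\simeq1/\Gamma$ and $t_s\simeq t_{\rm esc}\ln2$. Here $\simeq$ means that the ratio tends to one. We prove three results, always at fixed $h$ and $w$.

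(I) *For every $N\ge2$ and every $U<0$, the escape law holds as $L\to\infty$, with*

$$
\Gamma=4\pi^3J_*r^2/L^4. \tag{3}
$$

The soliton hopping $J_*$ and the transmission length $r$ are nonzero and independent of $L$. They are defined by Eqs. (10) and (14) below.

For the second result, set $g=(N-1)|U|$ and $c_N=(N-1)!/(N-1)^{N-1}$. Let $\beta=c_Nh$ for odd $N$ and $\beta=0$ for even $N$. Let $K_T$ be the matrix of an open chain of $\nu=L+2-N$ sites with hopping $-1$. Its only nonzero diagonal entry is $c_N$ on the first site for even $N$, or $\beta$ on the last site for odd $N$. Write its lowest eigenvalue as $-2\cos k$, with positive unit eigenvector $\phi$.

(II) *Fix $N\le L+1$, and if $N=L+1$ assume $\beta<2$. Then $0<k<\pi$, and the escape law holds as $|U|\to\infty$, with*

$$
t_{\rm esc}\simeq\frac{1+2\beta\cos k+\beta^2}{2N\phi_\nu^2\sin k}\;c_N\,(c_Nh)^{2w+4\lfloor N/2\rfloor-4}\;g^{\alpha}, \tag{4}
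$$

$$
\alpha=(2w+1)(N-1)+4\left\lfloor (N-2)^2/4\right\rfloor. \tag{5}
$$

For $w=1$ and $N=2,\dots,6$, the exponents are $3,6,13,20,31$.

(III) *Fix $L$ and $\gamma>0$. There is a constant $C$, independent of $N$, such that for $N\ge L+2$ and $|U|\ge C/\sqrt N$, all atoms are found on site $\lfloor L/2\rfloor+1$ with probability at least $1-\gamma$ at every time. The same holds at large $|U|$ if $N=L+1$ and $\beta>2$.*

In particular, at any fixed attraction $t_{\rm esc}=\infty$ for all sufficiently large $N$. In the proofs, $c$ and $C$ denote positive constants, and error terms on vectors are meant in norm.

Our method is an exact Feshbach reduction [14] onto the *stacks* $|x\rangle$, the Fock states with all atoms on site $x$. Let $P$ project on their span, and set $Q=1-P$ and $H_Q=QHQ$. Let $H^0$ be the Hamiltonian on the whole line with $V=0$, and $E_0$ the bottom of its spectrum. The reduction works at every $U<0$ because, on the range of $Q$,

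$$
H_Q\ge E_0+\delta,\qquad \delta=\delta(N,U)>0. \tag{6}
$$

The wall and barrier only raise the energy, so it suffices to prove Eq. (6) for $H^0$. Label the atoms. Since the off-diagonal matrix elements are nonpositive, the lowest energies of $H^0$ and $H^0_Q$ occur at zero total momentum, and we work in that sector. Temporarily restore the constant dropped from Eq. (1), and call the ground energy $E^{(N)}$. We claim it is an isolated simple eigenvalue with a normalized eigenfunction $\varphi_N>0$. This is trivial for one atom.

The essential spectrum lies at or above $\min_j(E^{(j)}+E^{(N-j)})$. This is the usual HVZ bound [15]: outside a finite set of relative positions, a slowly varying partition of unity splits the atoms into two noninteracting groups. Assume the claim for fewer atoms, take the minimizing $j$, and use the trial function $\varphi_j\varphi_{N-j}\max(0,1-|x_1-x_N|/R)$. In the quadratic form of $H^0-E^{(j)}-E^{(N-j)}$, the cutoff costs $O(1/R)$. The attraction between the groups gains at least $|U|\varphi_j(0)^2\varphi_{N-j}(0)^2$, where $0$ denotes the stacked configuration. Thus $E^{(N)}$ lies below the essential spectrum, and the Perron-Frobenius theorem gives the claim. A unit vector vanishing on the stack has squared overlap at most $1-\varphi_N(0)^2$ with $\varphi_N$, which proves Eq. (6).

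For ${\rm Re}\,z<E_0+\delta$ we can now define

$$
D(z)=P+(H_Q-z)^{-1}TP,\qquad M(z)=(H-z)D(z). \tag{7}
$$

Since $QM=0$, $M$ is a one-body matrix on the stacks. For real $E$ we have $M'=-D^\dagger D$. Any state can be written as $\psi=Du+\xi$, with $u=P\psi$ and $\xi=(H_Q-E)^{-1}Q(H-E)\psi$, and then

$$
\langle\psi|H-E|\psi\rangle=\langle u|M|u\rangle+\langle\xi|H_Q-E|\xi\rangle,\qquad Mu=D^\dagger(H-E)\psi. \tag{8}
$$

Expanding in $T$, the element $M_{xy}$ is $(NV_x-z)\delta_{xy}$ minus a sum over paths from stack $x$ to stack $y$ with no stack in between. A path is a sequence of hops of labelled atoms. Its weight is the product of $1/(I+V-z)$ over its intermediate configurations. The matrix $(I-E)^{-1/2}QTQ(I-E)^{-1/2}$ has nonnegative entries and, by Eq. (6) for $H^0$, norm less than one. Paths of $j$ or more hops therefore contribute $O(e^{-cj})$ in operator norm to $D$ and $M$.

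It follows that $M$ has exponentially decaying hopping. Away from the wall and barrier it approaches exponentially the matrix $M^0_{xy}=m_{x-y}(z)$ of $H^0$, whose symbol we write as $m(q,z)=\sum_jm_je^{iqj}$. For real $E$ all weights are positive, and the wall and barrier can only reduce them. Hence

$$
\langle u|M|u\rangle=\tfrac12\sum_{x\ne y}|M_{xy}||u_x-u_y|^2+\sum_x\rho_x|u_x|^2,\qquad \rho_x\ge m(0,E)+NV_x+c\,\delta_{x1}, \tag{9}
$$

where $\rho_x=\sum_yM_{xy}$ and $|M_{x,x+1}|\ge c$.

Because $\varphi_N(0)\neq0$, we have $m(0,E_0)=0$, and so $m(q,E_0)=\sum_{j\ne0}|m_j|(1-\cos qj)$. The equation $m(q,E(q))=0$ then defines an analytic dispersion near $q=0$,

$$
E(q)=E_0+J_*q^2+O(q^4),\quad J_*=\frac ab,\quad a=\tfrac12\sum_jj^2|m_j(E_0)|,\quad b=-\partial_zm(0,E_0)\ge1. \tag{10}
$$

To pass from $M$ to real time we use one criterion for both limits. Let $\Pi$ project on $N_l\ge1$, and suppose that $N_l=N$ in $\Phi$ up to $o(1)$. Suppose also that there is a real $E_*$ with the following two properties.

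(A) For every bounded family $\psi$ with $(H-E_*)\psi=O(\Gamma)$, the vector $\Pi\psi$ is a multiple of $\Phi$ up to $o(1)$. The multiple is then $\langle\Phi|\psi\rangle$.

(B) For each fixed $\zeta$ with ${\rm Im}\,\zeta>0$, and $z=E_*+\Gamma\zeta$, there are a vector $\Psi$ and a bounded vector $\sigma=\Pi\sigma+o(1)$ such that

$$
(H-z)\Psi=\Gamma\sigma,\qquad\langle\Phi|\Psi\rangle\to1,\qquad\langle\Phi|\sigma\rangle\to-\zeta-i/2. \tag{11}
$$

Such a $\Psi$ is automatically bounded. Applying (A) to $\psi=\Gamma(H-\bar z)^{-1}\Phi$ gives $\langle\Phi|\Psi\rangle=\langle\psi|\sigma\rangle=\langle\psi|\Phi\rangle\langle\Phi|\sigma\rangle+o(1)$. Therefore $\Gamma\langle\Phi|(H-z)^{-1}|\Phi\rangle\to-1/(\zeta+i/2)$. By the continuity theorem for Stieltjes transforms, the distribution of $(H-E_*)/\Gamma$ in $\Phi$ converges to a Lorentzian of half-width $1/2$. Its Fourier transform then converges locally uniformly. Now truncate $\Phi$ to $|H-E_*|\le R\Gamma$, apply (A) to the evolved truncation, and let $R\to\infty$ last. The result is

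$$
\Pi e^{-iHt}\Phi=e^{-iE_*t-\Gamma t/2}\,\Phi+o(1), \tag{12}
$$

uniformly for $0\le\Gamma t\le\tau$. This gives $p$ and $f_l$ in Eq. (2). We treat the entropy at the end.

We first verify the criterion for a wide trap. Let $u$ be bounded, with $\langle u|M(E)|u\rangle\le CL^{-2}$ at some $E=E_0+O(L^{-2})$. For either the barrier or the step, Eq. (9) gives

$$
\sum_x|u_{x+1}-u_x|^2+|u_1|^2+\sum_xV_x|u_x|^2\le CL^{-2},\qquad\text{and hence}\quad |u_x|^2\le C/L. \tag{13}
$$

The interpolants of $\sqrt L\,u_x$ in the variable $s=x/L$ are thus bounded in $H^1$. Along subsequences they converge uniformly on $[0,1]$ to a function $F$ with $F(0)=F(1)=0$. Suppose further that $Mu=o(L^{-2})$ and $L^2(E-E_0)\to J_*\varepsilon$. Testing against smooth functions supported in $(0,1)$ then gives $F''+\varepsilon F=0$.

For the step potential, Eq. (9) shows that $M(E)$ is strictly positive up to a finite-rank term when $E$ is near $E_0$. By Eq. (8), $\Phi$ is therefore $D$ applied to a null vector of $M$, at the first $E\ge E_0$ where strict positivity fails. Smooth trial functions show that this happens with $\varepsilon\le\pi^2$. The limit $F$ is nonzero, because $D$ is bounded and Eq. (13) leaves vanishing weight beyond $L$. Hence $F\propto\sin\pi s$. Using $D^\dagger D=-M'$ to normalize,

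$$
\Phi=b^{-1/2}Df+o(1),\qquad f_x=\sqrt{2/L}\,\sin(\pi x/L)\quad(1\le x\le L).
$$

Here $D$ may be that of either potential, and $N_l=N$ up to $o(1)$, since $f$ has vanishing weight within $\sqrt L$ sites of the barrier.

The same argument proves (A) for any $E_*$ with $E_*-E_0\simeq J_*\pi^2/L^2$. Indeed, $\xi$ and $Mu$ are both $O(L^{-4})$, so inside the trap $u$ is a multiple of $f$ up to $o(1)$. The next $\sqrt L$ sites carry weight $O(L^{-1/2})$. The remainder contributes to $\Pi Du$ only through paths of at least $\sqrt L-w$ hops.

Property (B) requires scattering solutions. Let $M^B$ be the reduced matrix for the barrier alone on the whole line, with $y$ measured from its center. Let $\ell^2_\eta$ be the space of sequences $v$ with $e^{\eta|y|}v_y$ square summable, for a small $\eta>0$. Given slopes $A'_\pm$ and a small complex $q$, we claim that $M^B(E(q))u=0$ has a unique solution of the form

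$$
u_y=A_\pm\cos qy+A'_\pm\frac{\sin q|y|}{q}+v_y\quad(\pm y>0),\qquad A_\pm=r_1(q)A'_\pm+r(q)A'_\mp, \tag{14}
$$

with $v\in\ell^2_\eta$. The constant in Eq. (3) is $r=r(0)$.

To prove the claim, set $A'_\pm=0$ and $q=0$, and consider the map $(A_+,A_-,v)\mapsto M^Bu\in\ell^2_\eta$. The function $m(q,E_0)/(2-2\cos q)$ is analytic and nonzero in a strip, so $M^0(E_0)$ is the lattice Laplacian times an invertible convolution. The Laplacian has Fredholm index $-2$ on $\ell^2_\eta$, and $M^B-M^0$ is compact. With the two constants $A_\pm$, the map thus has index zero. Summation by parts, as in Eq. (9), shows that a null vector is constant and vanishes on the barrier. The map is therefore invertible, and stays so for small $q$. Reflection symmetry gives the second relation in Eq. (14), with $r_1$ and $r$ analytic, and real for real $q$. The wall alone is handled in the same way, by deleting site $0$ from the line and setting $M_{00}=1$.

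We must also show that $r\ne0$. Suppose $r=0$. The solution with $q=0$, $A'_-=1$, and $A'_+=0$ then tends to $+\infty$ on the left and to $0$ on the right. It is strictly positive, because at a nonpositive minimum the equation $\rho_yu_y+\sum_{y'}|M^B_{yy'}|(u_y-u_{y'})=0$ would force it to be constant. Let $\chi_y=1+e^{-\eta y}-\epsilon y$ for $y>0$, and $\chi_y=0$ otherwise. Since $m(i\eta,E_0)<0$, we have $M^B\chi<0$ for $y\ge y_0$, with $y_0$ independent of $\epsilon\in(0,1]$. Choose $C$ so that $Cu\ge2$ on $0<y<y_0$. Then $Cu-\chi$ tends to $+\infty$ at both ends and cannot have a negative minimum. Letting $\epsilon\to0$ gives $Cu\ge1$ for all $y>0$, a contradiction.

Imposing the outgoing condition $A'_+=iqA_+$ gives a barrier solution $u^B$. Up to exponentially decaying terms, it equals $\sin(q|y|+\delta_B)$ on the left, while the wall solution $u^W$ equals $\sin(qx+\delta_W)$. Here $\delta_W=O(q)$ is real for real $q$, and

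$$
\tan\delta_B=qr_1+\frac{iq^2r(q)^2}{1-iqr_1}. \tag{15}
$$

In the middle of the trap, $u^B$ is thus $\sin(qx+\delta_W-\Delta)$, with mismatch $\Delta=q[L+(w+1)/2]+\delta_W+\delta_B-\pi$. Choose a real $q_*\simeq\pi/L$ with ${\rm Re}\,\Delta=0$, and put $E_*=E(q_*)$. For $z=E_*+\Gamma\zeta=E(q)$ we have $q-q_*\simeq\Gamma\zeta L/(2\pi J_*)$, so ${\rm Im}\,q>0$. With $\Gamma$ from Eq. (3),

$$
\Delta\simeq\frac{\Gamma L^2}{2\pi J_*}\,\zeta+\frac{i\pi^2r^2}{L^2}=\frac{\Gamma L^2}{2\pi J_*}\left(\zeta+\frac i2\right). \tag{16}
$$

Join the two solutions as $u=(1-\theta)u^W+\theta u^B$, where $\theta(s)$ rises smoothly from $0$ at $s=1/3$ to $1$ at $s=2/3$. This $u$ is square summable. Outside $1/4\le s\le3/4$, the vector $M(z)u$ has norm $O(e^{-cL})$. Inside, up to exponentially small terms, $u$ is the exact solution $\sin(qx+\delta_W)$ plus the smooth function $-\Delta\,\theta\,[\cos\pi s+o(1)]$. Taylor expansion gives

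$$
M(z)u=aL^{-2}\Delta\left[(\partial_s^2+\pi^2)(\theta\cos\pi s)+o(1)\right].
$$

Integration by parts shows that $\int_0^1\sin\pi s\,(\partial_s^2+\pi^2)(\theta\cos\pi s)\,ds=-\pi$. Take $\Psi=\sqrt{2/(bL)}\,D(z)u$. Then $\sigma$ is bounded and lies in the trap up to $o(1)$, and $\langle\Phi|\Psi\rangle\to1$. Finally, $\langle\Phi|\sigma\rangle\simeq-2\pi J_*\Delta/(\Gamma L^2)\to-\zeta-i/2$. This proves (B), and with it Eq. (3).

At strong attraction the path sums can be evaluated. For (III) we need bounds uniform in $N$, with small parameter $\lambda=1/(|U|\sqrt N)$. Let $\kappa=\max(1,N-\max_in_i)$ and $\mathcal I=\frac12\max(I,g)$, so that $\mathcal I\ge|U|N\kappa/4$. For $|z|\le g/2$, every path denominator has modulus at least $\mathcal I$. On labelled configurations, the function $\Omega=\prod_i\sqrt{n_i!}$ satisfies

$$
T\Omega/\Omega=\sum_{|i-j|=1}\sqrt{n_i(n_j+1)}\le9\sqrt{N\kappa}.
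$$

Indeed, the four terms involving the most occupied site are at most $\sqrt{2N\kappa}$ each. The others are at most $n_i+n_j/2$ and sum to at most $3\kappa$. The Schur test then gives $\pm T\le9\sqrt{N\kappa}$, so

$$
X\equiv\mathcal I^{-1/2}T\,\mathcal I^{-1/2}\quad\text{obeys}\quad\|X\|\le36\lambda. \tag{17}
$$

For $36\lambda\le1/2$, the reduction is therefore valid throughout $|z|\le g/2$. Paths of $j$ or more hops contribute at most $g(36\lambda)^j$ to $M$. Also $D=P+O(\lambda)$ and $M'=-1+O(\lambda^2)$, and $m_0$ has a real zero $E_c=O(g\lambda^2)$.

Write $M_{xx}=m_0+B_x+W_x$. Here $B_x=M^B_{xx}-m_0$ is the shift due to the barrier alone, and $W_x$ is the weight of the paths forbidden by the wall. Let $d$ be the distance from $x$ to the nearest barrier site. At real energies,

$$
cNg^{1-2x}\le W_x\le Ng(8/g)^{2x},\qquad cNg^{-2d}\le B_x\le5Nh(8/g)^{2d}. \tag{18}
$$

The upper bounds hold for all sites. The lower bounds hold for $x\le L$ and $d\le L$, respectively, with $c$ independent of $N$. They come from the $N$ paths in which one atom goes straight to the wall or barrier and returns, or from the term $Nh$ when $d=0$.

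For the upper bounds, the part $X_\mu$ of $X$ that moves atom $\mu$ has norm at most $4/g$. Products containing at least $j$ hops of that atom are bounded entrywise by $[(1-X)^{-1}X_\mu]^j(1-X)^{-1}$, whose norm is at most $2(8/g)^j$. A path touching the wall needs $2x$ hops of one atom, which gives the bound on $W_x$. The barrier lowers a weight by a fraction at most $2h/g$ for each atom and each step at which that atom is on the barrier. That atom must hop at least $d$ times both before and after, which gives the bound on $B_x$. These arguments apply equally to the step potential.

To prove (II), fix $N$, so that $\lambda=O(1/g)$. Paths of $N$ hops give $M_{x,x+1}\simeq-J_N$, with the known amplitude [11]

$$
J_N=\frac{N!}{\prod_{j=1}^{N-1}|U|j(N-j)}=\frac{N}{c_N\,g^{N-1}}.
$$

Set $K(\varepsilon)=M(E_c+J_N\varepsilon)/J_N$ for bounded complex $\varepsilon$. The straight excursions give $W_x\simeq Ng^{1-2x}$ and $B_x\simeq Nhg^{-2d}$, since all other contributing paths have at least two more hops. Therefore

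$$
\begin{aligned}
K_{xx}&=-\varepsilon+o(1)+c_N\left(g^{N-2x}+hg^{N-1-2d}\right)[1+o(1)],\\
K_{x,x\pm1}&\to-1,\qquad |K_{xy}|\le C(C/g)^{N(|x-y|-1)}\quad(x\neq y).
\end{aligned} \tag{19}
$$

Call a site *closed* if $2x<N$ or $2d<N-1$, so that $K_{xx}$ diverges at least as fast as $g$. The barrier thus closes $\lfloor N/2\rfloor-1$ extra sites on each side. The open sites form a chain of $\nu$ sites in the trap, on which $K\to K_T-\varepsilon$, and a half-line outside, on which $K\to K_R-\varepsilon$. The matrix $K_R$ has hopping $-1$ and potential $\beta$ on its first site.

For the step potential only the trap chain is open. The Schur complement of $K$ on that chain is $K_T-\varepsilon+o(1)$, so Eq. (8) gives $\Phi=\phi+o(1)$. The eigenvalue $\varepsilon_0=-2\cos k$ lies in $(-2,0]$ for $\nu\ge2$. For $\nu=1$ it equals $c_N\le1$ or $\beta<2$. Hence $0<k<\pi$.

Property (A) holds whenever $\Gamma=o(J_N)$ and $E_*=E_c+J_N[\varepsilon_0+o(1)]$. In that case $\psi=u+o(1)$ and $Ku=o(1)$. This forces $u\to0$ on the closed sites, and then $u\propto\phi$ on the trap chain up to $o(1)$.

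For (B), eliminate the finitely many closed sites by a Schur complement, expanding the inverse of their block about its diagonal. Call the result $\tilde K$. Its block $\tilde K_{RT}$, from the trap chain to the half-line, is a sum over walks through closed sites. Each step contributes $K_{xy}$ and each visit $-1/K_{xx}$. The walk that advances one site at a time contributes $\simeq-1/\Lambda$, where

$$
\Lambda=(c_Nhg^{N-1})^w\prod_{d=1}^{\lfloor N/2\rfloor-1}\left(c_Nhg^{N-1-2d}\right)^2. \tag{20}
$$

Every walk must visit or skip each site in this product. A skipped site contributes $O(g^{-N})$, whereas a visit contributes at least $cg^{1-N}$ in modulus. Each additional visit contributes $O(1/g)$, and each skipped open site $O(g^{-N})$. All other walks thus form a convergent series of relative size $O(1/g)$. Labelling the half-line by $j=0,1,\dots$, we obtain $\tilde K_{RT}=-\Lambda^{-1}[\,|0\rangle\langle\nu|+o(1)]$ as a map into $\ell^2_\eta$.

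We next invert the half-line block. Since $m(q,z)/J_N\to-2\cos q-\varepsilon$, the symbol has a simple zero $q(\varepsilon)$ near $k$ for $\varepsilon$ near $\varepsilon_0$. This zero is real and increasing for real $\varepsilon$, so ${\rm Im}\,q>0$ when ${\rm Im}\,\varepsilon>0$. As $g\to\infty$ and $\varepsilon\to\varepsilon_0$, the map $(A,v)\mapsto\tilde K_{RR}(Ae^{iqj}+v)$ from $\mathbb C\oplus\ell^2_\eta$ to $\ell^2_\eta$ converges in norm to $(K_R-\varepsilon_0)(Ae^{ikj}+v)$. The limit is a bijection. Recursion from infinity fixes $v$, and the equation at $j=0$ then fixes $A$, because $(K_R-\varepsilon_0)e^{ikj}=(e^{-ik}+\beta)\delta_{j0}$. For ${\rm Im}\,\varepsilon>0$, solving for the half-line therefore gives a square-summable vector, and leaves on the trap chain the matrix

$$
\tilde K_{TT}(\varepsilon)-\Lambda^{-2}\left[G\,|\nu\rangle\langle\nu|+o(1)\right],\qquad G=1/(e^{-ik}+\beta).
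$$

The matrix $\tilde K_{TT}$ is analytic, is real symmetric for real $\varepsilon$, and tends to $K_T-\varepsilon$ together with its derivative. It has a unit null vector $\phi_*\to\phi$ at a real point $\varepsilon_*\to\varepsilon_0$. Put

$$
\Gamma=2J_N\Lambda^{-2}\phi_\nu^2\,{\rm Im}\,G,\qquad E_*=E_c+J_N\left(\varepsilon_*-\Lambda^{-2}\phi_\nu^2\,{\rm Re}\,G\right). \tag{21}
$$

At $z=E_*+\Gamma\zeta$, take $u=\phi_*$ on the trap chain, extend it by the two eliminations, and set $\Psi=D(z)u$. Then $\sigma=M(z)u/\Gamma$ is bounded and supported on the trap chain. Moreover $\langle\phi|\sigma\rangle\to-\zeta-i/2$ and $\langle\Phi|\Psi\rangle\to1$, which is (B). Since $\sum_{d=1}^{\lfloor N/2\rfloor-1}(N-1-2d)=\lfloor(N-2)^2/4\rfloor$, Eqs. (20) and (21) give Eqs. (4) and (5). The part of $\alpha$ that is quadratic in $N$ comes from the sites closed by the soliton's tails.

Permanent trapping occurs when the trapped level leaves the band of the free soliton. To prove (III), it suffices to show that both $\Phi$ and some exact eigenvector of $H$ equal $|x_0\rangle+o(1)$, where $x_0=\lfloor L/2\rfloor+1$. Unitarity then bounds the error for all times.

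If $N=L+1$ and $\beta>2$, the trap chain is the single site $x_0$, and $\Phi=|x_0\rangle+o(1)$ as before. The level $\beta$ lies outside the spectrum of $K_R$, which is $[-2,2]\cup\{\beta+1/\beta\}$. Eliminating all other sites at real $\varepsilon$ near $\beta$ leaves $\beta-\varepsilon+o(1)$, whose zero gives the eigenvector.

Now let $N\ge L+2$ and $\lambda\to0$, with all estimates uniform in $N$. Set $\omega=Ng^{-L}$. Since $\sqrt N/(2\lambda)\le g\le\sqrt N/\lambda$, we have $g\to\infty$ and $\omega=O(g\lambda^2)$. The off-diagonal part of $M$ has norm at most

$$
g(36\lambda)^N\le36^{L+2}N^{L/2}(36\lambda)^{N-L-2}\,\frac\omega g=O(\omega/g), \tag{22}
$$

and its part beyond nearest neighbors is $o(\omega/g)$. By Eq. (18), the shift $W_x+B_x$ lies between $c\omega$ and $C\omega$ at $x_0$. It is at least $cg\omega$ at every other trap or barrier site. For the step potential these are all the sites, so the first null vector of $M$ is $|x_0\rangle+o(1)$, and so is $\Phi$.

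Beyond the finite barrier, the shift is at least $cg\omega$ for $2d<L$ and at most $C\omega/g$ for $2d>L$. For even $L$ there remains the mirror site $x'=l+L/2$, which is not a neighbor of $x_0$. Reflection symmetry gives $B_{x'}=B_{x_0}$ exactly, while Eq. (18) gives $W_{x_0}-W_{x'}\ge c\omega/g$. The wall thus detunes the only possible resonance.

Choose $E_1$ with $M_{x_0x_0}(E_1)=0$, so that $E_1-E_c$ is of order $\omega$. Consider $|E-E_1|\le c_1\omega/g$ for a small fixed $c_1$. On this interval $|M_{x'x'}|\ge c\omega/g$, and $|M_{xx}|\ge c\omega$ for $x\ne x_0,x'$. Let $M_\perp$ be $M$ with site $x_0$ removed, let $Z$ be the modulus of its diagonal, and let $\mathbf v$ be the removed column. By Eq. (22), $Z^{-1/2}M_\perp Z^{-1/2}$ is a diagonal matrix of signs plus $O(g^{-1/2})$, and $\|Z^{-1/2}\mathbf v\|^2=o(\omega/g)$.

The Schur complement at $x_0$ is therefore $-(E-E_1)+o(\omega/g)$, which changes sign on the interval. At its zero, $M$ has the null vector $|x_0\rangle-M_\perp^{-1}\mathbf v=|x_0\rangle+o(1)$. Applying $D$ gives the required eigenvector and proves (III).

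Does mean field theory capture the decay? The discrete nonlinear Schrödinger equation conserves $\sum_i|\psi_i|^2=N$ and

$$
\mathcal E=\sum_i\left(|\psi_{i+1}-\psi_i|^2+V_i|\psi_i|^2-\tfrac12|U||\psi_i|^4\right).
$$

Let $\mathcal E_0$ be the infimum on the whole line with $V=0$, so that $-|U|N^2/2\le\mathcal E_0<0$. Before $p$ reaches $1/e$, it must pass $1/2$. At that moment, rescaling each half by $\sqrt2$ shows that it has energy at least $\mathcal E_0/4$. Hence

$$
\mathcal E\ge\tfrac12\mathcal E_0-\sqrt{2N}\,|\psi_l|,\qquad|\psi_l|^2\le\min\{N/2,\ (\mathcal E-\mathcal E_0)/h\}. \tag{23}
$$

Start from the mean field ground state of the step. As $L\to\infty$ we have $\mathcal E\to\mathcal E_0$, which violates Eq. (23). For any $L$ we have $\mathcal E\le2N-|U|N^2/2$, which violates it when $N|U|>12$. Mean field theory therefore predicts no escape in either (I) or (II). Such stabilization by attraction is known for the continuum equation [16]. The decay in Eqs. (3) and (4) is entirely a many-body effect.

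It remains to derive the entropy in Eq. (2). The reduced density matrix of the first $l$ sites is block diagonal in $N_l$, and the blocks $N_l=0$ and $N_l=N$ each have rank at most one. Let $\epsilon$ be the probability that $0<N_l<N$. The other blocks have total dimension at most $(l+1)^N$, so they contribute at most $\epsilon\ln[(l+1)^N/\epsilon]$ to $S_l$. In (II), $l$ is fixed and $\epsilon\to0$ by Eq. (12).

In (I) we need $\epsilon\ln L\to0$. Narrowing the barrier lowers the energy, so $\langle H-E_0\rangle\le CL^{-2}$ at all times. Equations (8) and (13) at $E=E_0$ give $\xi=O(1/L)$ and $|u_x|^2\le C/L$. Stacks within $\sqrt L$ sites of $l$ then carry weight $O(L^{-1/2})$, and the others reach split configurations only through exponentially suppressed paths. Thus $\epsilon=O(L^{-1/2})$, which completes the proofs of (I) and (II).

In these limits, the universal curve of entropy against trapped number seen in Refs. [4,5] is therefore the binary entropy. The state is a superposition of all atoms trapped and all atoms escaped. This can be tested through the density-density correlations $g^{(2)}_{ij}=\langle n_in_j\rangle-\langle n_i\rangle\langle n_j\rangle$, since Eq. (12) gives

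$$
\sum_{i\le l<j}g^{(2)}_{ij}=-{\rm Var}(N_l)=-N^2p(1-p)+o(1). \tag{24}
$$

This is $N$ times the value for independently tunneling atoms, and the strongest anticorrelation possible at given $p$.

Our results are asymptotic. The simulations of Refs. [4,5] use weak attraction in traps of moderate size, and we do not dispute their data. What (I)–(III) exclude is the extension of their fits to these limits. We have not treated the crossover in which the soliton is as wide as the trap, or the borderline case $N=L+1$ with $\beta=2$. Nor do we control the instantaneous slope of $f_l$, which may contain fast transients.

In conclusion, we have derived the MQT dynamics of a bright soliton from the attractive Bose-Hubbard Hamiltonian for general particle number. In a wide trap at any attraction, and in any trap with $L\ge N$ at strong attraction, the soliton decays as a whole and its entanglement peaks at $t_{\rm esc}\ln2$. At strong attraction the escape time follows the power law of Eq. (4). For $N\ge L+2$ it becomes infinite at a finite interaction strength, of order at most $N^{-1/2}$.

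---

[1] R. W. Gurney and E. U. Condon, Phys. Rev. **33**, 127 (1929).

[2] S. Potnis, R. Ramos, K. Maeda, L. D. Carr, and A. M. Steinberg, Phys. Rev. Lett. **118**, 060402 (2017).

[3] G. Zürn *et al.*, Phys. Rev. Lett. **111**, 175302 (2013).

[4] J. A. Glick and L. D. Carr, arXiv:1105.5164.

[5] D. A. Alcala, J. A. Glick, and L. D. Carr, Phys. Rev. Lett. **118**, 210403 (2017); arXiv:1605.05768.

[6] A. U. J. Lode, A. I. Streltsov, K. Sakmann, O. E. Alon, and L. S. Cederbaum, Proc. Natl. Acad. Sci. USA **109**, 13521 (2012).

[7] J. Dobrzyniecki and T. Sowiński, arXiv:1804.04932.

[8] A. R. Kolovsky, J. Link, and S. Wimberger, arXiv:1112.6313.

[9] D. N. Maksimov and A. R. Kolovsky, arXiv:1311.2762.

[10] C. Weiss and Y. Castin, Phys. Rev. Lett. **102**, 010403 (2009); C. Weiss and Y. Castin, arXiv:1207.7131.

[11] L. Bernstein, J. C. Eilbeck, and A. C. Scott, Nonlinearity **3**, 293 (1990); A. C. Scott, J. C. Eilbeck, and H. Gilhøj, Physica D **78**, 194 (1994). For a recent treatment see B. Blain, G. Marchegiani, L. Amico, and G. Catelani, arXiv:2606.19339.

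[12] V. Pouthier, Phys. Rev. B **76**, 224302 (2007); R. A. Pinto, M. Haque, and S. Flach, arXiv:0902.3249.

[13] M. Haque, Phys. Rev. A **82**, 012108 (2010).

[14] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[15] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Chap. 3.

[16] L. D. Carr, M. J. Holland, and B. A. Malomed, J. Phys. B **38**, 3217 (2005).
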